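\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,indentfirst}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Fully nontrivial bound states of cubic Schr\"odinger systems with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
-\Delta u_i+\lambda_i u_i=\mu_i|u_i|^2u_i+u_i\sum_{j\neq i}b_{ij}|u_j|^2,\qquad u_i\in H^1(\R^N),\quad i=1,\dots,d,
\]
with $N=2,3$, $\lambda_i,\mu_i>0$ and $b_{ij}=b_{ji}\in\R$. In large regions of parameters its ground states have null components, and in some regions it has no positive solution. Correia, Oliveira and Tavares asked whether solutions without null components exist nonetheless. The answers known so far impose conditions on the size, the signs or the structure of the couplings.

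\noindent
We prove that there are infinitely many such complex-valued solutions for \emph{every} $d$ and \emph{every} choice of the parameters. There are infinitely many real-valued ones as soon as each $b_{ij}$ avoids a discrete set of positive numbers, and for $d=2$ no value has to be avoided.
\end{abstract}

\noindent{\small\textbf{Keywords:} Cubic Schr\"odinger systems, fully nontrivial bound states, mixed couplings, balanced networks, vortex rings}

\noindent{\small\textbf{Mathematics Subject Classification:} 35J47, 35J50, 35B08, 35Q55}

\section{Introduction}

This paper deals with the system of $d\ge2$ equations
\begin{equation}\label{sys}
\begin{cases}
\displaystyle-\Delta u_i+\lambda_i u_i=\mu_i|u_i|^2u_i+u_i\sum_{j\neq i}b_{ij}|u_j|^2\\
u_i\in H^1(\R^N),\quad i=1,\dots,d,
\end{cases}
\end{equation}
where $\lambda_i,\mu_i>0$ and $b_{ij}=b_{ji}\in\R$. We put $b_{ii}=\mu_i$ and write $|\cdot|_p$ for the $L^p$-norm. The solutions $\ub=(u_1,\dots,u_d)$, or \emph{bound states}, are the profiles of the standing waves $\psi_i=e^{\mathrm i\lambda_it}u_i$ of
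\[
\mathrm i\partial_t\psi_i+\Delta\psi_i+\psi_i\sum_{j=1}^db_{ij}|\psi_j|^2=0,
\]
a model for incoherent light beams and for mixtures of condensates. We consider both real-valued and complex-valued bound states. They are critical points of the action
\[
I(\ub)=\frac12\sum_i\big(|\nabla u_i|_2^2+\lambda_i|u_i|_2^2\big)-\frac14\sum_{i,j}b_{ij}|u_iu_j|_2^2 ,
\]
and they satisfy $4I(\ub)=\sum_i(|\nabla u_i|_2^2+\lambda_i|u_i|_2^2)$. A \emph{ground state} is a nonzero solution of least action.

A solution is \emph{fully nontrivial} if $u_i\not\equiv0$ for all $i$, and \emph{semitrivial} otherwise. Semitrivial solutions come from smaller systems, so the basic existence problem for \eqref{sys} is to find fully nontrivial ones. Correia, Oliveira and Tavares \cite{COT} showed that minimizing the action often fails to do this. In the cooperative case $b_{ij}>0$, they proved that the ground states are semitrivial in three regimes: widely spread frequencies, widely spread couplings, and small couplings. In \cite[Section 4]{COT} they asked whether fully nontrivial bound states of higher action exist in these situations. This is the question we address.

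\medskip

We first recall the available results. For two equations, positive solutions exist when $b_{12}>0$ is small or large \cite{AC,LinWei,Sirakov}. There are none if
\begin{equation}\label{gap}
\lambda_1\le\lambda_2,\qquad \mu_2\le b_{12}\le\mu_1,
\end{equation}
and one of these inequalities is strict \cite{BW,Sirakov}. For more equations, positive solutions have been found when the couplings are small, or large and close to each other, or organized in suitable blocks; see \cite{COT,LinWei,ST,WeiWu} and the references therein. Recently Byeon, Heo and Wang \cite{BHW} gave existence and nonexistence criteria for positive solutions in terms of the spectrum of $(b_{ij})$.

If positivity is not required, Liu and Wang \cite{LiuWang} obtained infinitely many fully nontrivial solutions for nonpositive couplings, and any prescribed number of them for sufficiently small ones; see also \cite{CLZ}. Radial nodal solutions of two-equation systems are studied in \cite{LMW,MMP}. To our knowledge, no result covers general parameters, or even almost all of them, for any $d\geq2$.

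\medskip

To state our theorems we need one definition. Let $w$ be the positive radial $H^1$ solution of $-\Delta w+w=w^3$ in $\R^N$ \cite{Kwong}. For $\lambda>0$, let $\Sigma(\lambda)$ be the set of numbers $b$ for which
\[
-\Delta\varphi+\lambda\varphi=b\,w^2\varphi,\qquad\varphi\in H^1(\R^N),
\]
has a nonzero solution. By compactness, $\Sigma(\lambda)$ is a sequence of positive numbers tending to $+\infty$.

\begin{definition}
An ordered pair $(i,j)$, $i\neq j$, is \emph{resonant} if $b_{ij}/\mu_i\in\Sigma(\lambda_j/\lambda_i)$.
\end{definition}

\begin{theorem}[Existence Result I]\label{T1}
Let $N\in\{2,3\}$ and $d\ge2$, and suppose that no pair is resonant. Then \eqref{sys} has a sequence of real solutions $\ub^m$ such that, for every $i$, the component $u_i^m$ changes sign and $|u_i^m|_2\to\infty$.
\end{theorem}

Given the $\lambda_i$ and the $\mu_i$, the excluded couplings form a locally finite union of hyperplanes. In particular, if $b_{ij}\equiv b$ for $i\ne j$, the theorem applies to all $b\in\R$ outside a sequence tending to $+\infty$. It is a consequence of Theorem \ref{Tgen} below, which allows resonances. For two equations that result removes the exceptional set altogether.

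\begin{theorem}[Existence Result II]\label{T2}
Let $N\in\{2,3\}$ and $d=2$. For all $\lambda_1,\lambda_2,\mu_1,\mu_2>0$ and all $b_{12}\in\R$, system \eqref{sys} has infinitely many real fully nontrivial solutions, no two of which are related by isometries of $\R^N$ and changes of sign of the components.
\end{theorem}

This includes the whole range \eqref{gap}. For complex profiles there is no exceptional set, whatever the number of equations. Write $(x_1,x_2)=(r\cos\vartheta,r\sin\vartheta)$.

\begin{theorem}[Existence Result III]\label{T3}
Let $N\in\{2,3\}$ and $d\ge2$, and let $\lambda_i,\mu_i>0$ and $b_{ij}=b_{ji}\in\R$ be arbitrary. There are positive integers $a_1,\dots,a_d$ such that, for every large integer $m$, system \eqref{sys} has a solution of the form
\[
u_i^m=f_i^m\,e^{\mathrm i ma_i\vartheta},\qquad i=1,\dots,d,
\]
with $f_i^m$ real and independent of $\vartheta$. Moreover, $|u_i^m|_2\to\infty$ for every $i$.
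\end{theorem}

All three theorems are false for $N=1$. Indeed, Mandel \cite{Mandel} proved that for $N=1$, $d=2$ and $b_{12}$ sufficiently negative there is no real fully nontrivial solution, and on the line each component of a complex solution is a constant multiple of a real function.

\medskip

The proofs rest on one idea. We place different components on concentric structures, each of which is in equilibrium by itself, so far apart that the size and the sign of the couplings do not affect the equilibrium.
\begin{itemize}
\item In the real case the structures are networks of signed copies of $w$. Such networks were introduced for the scalar equation by Musso, Pacard and Wei \cite{MPW} and developed in \cite{AMPW}. We use a variant of the wheel of \cite{MPW} whose hub is replaced by a polygon, so that wheels can be nested. At a resonance every bump carries additional degenerate directions, about which nothing explicit is known. We control them with \L ojasiewicz's inequality and Borsuk's theorem.
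\item In the complex case the structures are vortex rings of large winding number. They are known for the scalar planar equation \cite{Miz}, and are akin to the solutions concentrating on spheres of \cite{AMN}. The new point is that the ratios of the winding numbers shift the frequencies that each ring presents to the other components. They can be chosen so that no resonance occurs.
\end{itemize}

In summary, for $N=2,3$ the question of \cite{COT} has a positive answer for all parameters if complex profiles are allowed. For real profiles, which is the setting of \cite{COT}, the answer is positive for all parameters if $d=2$, and for an open set of full measure if $d\ge3$. We do not settle all resonant real cases with $d\geq3$, nor the cooperative problem on the line.

Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:real}, and Theorem \ref{T3} in Section \ref{sec:complex}. Section \ref{sec:open} lists open problems. The Appendix contains a classical interaction estimate.

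\section{Existence of real fully nontrivial bound states}\label{sec:real}

In this section all functions are real and $\lambda_1\le\dots\le\lambda_d$. We write $H^2=H^2(\R^N;\R^d)$, with norm $\|\cdot\|$, and $L^2=L^2(\R^N;\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$. Since $H^2\subset L^\infty$, the system reads $S(\ub)=0$ for the polynomial map $S:H^2\to L^2$ given by
\[
S(\ub)=A\ub-P(\ub),\qquad (A\ub)_i=-\Delta u_i+\lambda_iu_i,\qquad P_i(\ub)=u_i\sum_jb_{ij}u_j^2 .
\]
Let $\eb_1,\dots,\eb_d$ be the canonical basis of $\R^d$. The functions
\[
\wb_i=w_i\eb_i,\qquad w_i(x)=\sqrt{\lambda_i/\mu_i}\;w(\sqrt{\lambda_i}\,x),
\]
are solutions. We recall that $w+|\nabla w|\le Ce^{-|x|}$, and that the kernel of $-\Delta+1-3w^2$ is spanned by $\partial_1w,\dots,\partial_Nw$ \cite{CGNT,Kwong}.

The operator $S'(\wb_i)$ is self-adjoint, Fredholm and diagonal. For $j\ne i$ its $j$-th entry is $-\Delta+\lambda_j-b_{ij}w_i^2$, which has a nontrivial kernel exactly when $(i,j)$ is resonant. Hence
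\[
E_i:=\ker S'(\wb_i)=T_i\oplus K_i,
\]
where $T_i$ is spanned by the $\partial_k\wb_i$, and the elements of $K_i$ have nonzero components only in positions $j$ with $(i,j)$ resonant. We endow these spaces with the $L^2$-norm.

We say that $\wb_i$ is \emph{transversally isolated} if every solution sufficiently close to $\wb_i$ in $H^2$ satisfies $u_j\equiv0$ for all $j\neq i$.

\begin{theorem}\label{Tgen}
Let $N\in\{2,3\}$ and assume that
\begin{enumerate}
\item[(a)] $\wb_1,\dots,\wb_d$ are transversally isolated;
\item[(b)] no pair $(i,j)$ with $i\le d-1$ and $\lambda_j<\lambda_i$ is resonant.
\end{enumerate}
Then \eqref{sys} has real solutions $\ub^m$ such that $u_d^m\to w_d$ in $H^2(\R^N)$ and, for $i\le d-1$, $u_i^m$ changes sign and $|u_i^m|_2\to\infty$.
\end{theorem}

We begin by deducing the first two results of the Introduction.

\begin{proof}[Proof of Theorem \ref{T1}]
Add an uncoupled equation with $\lambda_{d+1}=\lambda_d$ and $\mu_{d+1}=1$. The enlarged system has no resonant pair, so it satisfies (b). If a solution $\ub$ is close to $\wb_i$ and $j\ne i$, then $u_j$ lies in the kernel of $-\Delta+\lambda_j-\sum_kb_{jk}u_k^2$. This operator is close to the invertible operator $-\Delta+\lambda_j-b_{ij}w_i^2$, so $u_j\equiv0$ and (a) holds. Apply Theorem \ref{Tgen} and discard the last component.
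\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $d=2$ condition (b) is void. If (a) holds, Theorem \ref{Tgen} gives the result. Otherwise there is a sequence of solutions converging to some $\wb_i$ whose other component $u_j$ is not null. These solutions are eventually fully nontrivial, and $|u_j|_2$ takes infinitely many values along the sequence.
\end{proof}

The proof of Theorem \ref{Tgen} requires two lemmas. From now on we assume (a) and (b), and we set
\[
\kappa_i=\sqrt{\lambda_i}\quad(i\le d-1),\qquad \kappa_d=\sqrt{\lambda_1}.
\]
By (b), we have $\lambda_j\ge\kappa_i^2$ whenever $j=i$ or $(i,j)$ is resonant. The usual decay of eigenfunctions then gives, for every $\eta\in(0,1)$,
\begin{equation}\label{kerdecay}
|\zeta(x)|\le C_\eta|\zeta|_2\,e^{-(1-\eta)\kappa_i|x|},\qquad\zeta\in E_i.
\end{equation}
The group $O(N)$ acts on functions by $(\gamma u)(x)=u(\gamma^{-1}x)$. The first lemma describes a single bump.

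\begin{lemma}\label{Lbump}
For each $i$ there are $O(N)$-equivariant analytic maps $U_i$, $g_i$, $\tilde g_i$, defined near $0\in K_i$ and with values in $H^2$, $K_i$, $T_i$ respectively, such that $U_i(0)=\wb_i$ and
\[
S(U_i(z))=g_i(z)+\tilde g_i(z).
\]
Moreover:
\begin{enumerate}
\item[(i)] $g_i$ is odd, and $|\tilde g_i(z)|_2\le C|z|_2\,|g_i(z)|_2$;
\item[(ii)] there is $k_0\ge1$ such that $|g_i(z)|_2\ge|z|_2^{k_0}$ for all $i$ and all small $z$;
\item[(iii)] for every $\eta\in(0,1)$ there is $C_\eta$ such that, for $z$ small depending on $\eta$,
\[
|U_i(z)(x)-\wb_i(x)|\le C_\eta|z|_2\,e^{-(1-\eta)\kappa_i|x|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By the analytic implicit function theorem, for small $z\in K_i$ there is a unique small $\psi(z)\in H^2\cap E_i^\perp$ such that $U_i(z):=\wb_i+z+\psi(z)$ satisfies $S(U_i(z))\in E_i$. This defines $g_i$ and $\tilde g_i$, and
\[
\|U_i(z)-\wb_i\|+|S(U_i(z))|_2\le C|z|_2.
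\]
By uniqueness, the construction commutes with $O(N)$ and with the change of sign of any component $j\neq i$. Changing all these signs shows that $g_i$ is odd. Changing only one of them shows that the $j$-th component of $U_i(z)$ vanishes if $(i,j)$ is not resonant.

Translation invariance of the action gives $\langle S(U_i(z)),\partial_kU_i(z)\rangle=0$. Since $g_i(z)\perp\partial_k\wb_i$, we get
\[
|\langle\tilde g_i(z),\partial_k\wb_i\rangle|\le C|z|_2\big(|g_i(z)|_2+|\tilde g_i(z)|_2\big),\qquad k=1,\dots,N,
\]
and (i) follows.

If $g_i(z)=0$, then $U_i(z)$ is a solution by (i). For small $z$, assumption (a) forces its components $j\neq i$ to vanish, so that its projection $z$ on $K_i$ is zero. Thus $0$ is an isolated zero of $g_i$. \L ojasiewicz's inequality \cite[Theorem 6.4]{BM} states that a real analytic map is locally bounded below in norm by a constant times a power of the distance to its zero set. This gives (ii).

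Finally, let $f$ be the sum of the absolute values of the components of $U_i(z)-\wb_i$. Only components with $\lambda_j\ge\kappa_i^2$ contribute, and $|f|_\infty\le C|z|_2$. Kato's inequality and \eqref{kerdecay} yield
\[
-\Delta f+\kappa_i^2f\le C(w_i^2+|z|_2^2)f+C_\eta|z|_2\,\Theta,\qquad\Theta=e^{-(1-\eta)\kappa_i|x|}.
\]
Put $c_\eta=\frac12\kappa_i^2(1-(1-\eta)^2)$. For small $z$ we have $C(w_i^2+|z|_2^2)\le c_\eta$ outside a ball depending only on $\eta$. There $(-\Delta+\kappa_i^2-c_\eta)\Theta\ge c_\eta\Theta$, and (iii) follows from the maximum principle.
\end{proof}

We now describe the positions of the bumps. Let $\Phi(|x|)$ be the fundamental solution of $-\Delta+1$ in $\R^N$, and let $\Psi=-\Phi'>0$. From the expansions of the modified Bessel functions, as $r\to\infty$,
\begin{equation}\label{Psi}
\Psi(r)\sim c\,r^{-\frac{N-1}2}e^{-r},\qquad
\frac{\Psi'(r)}{\Psi(r)}=-1-\frac{N-1}{2r}+O(r^{-2}),\qquad\Psi''=O(\Psi).
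\end{equation}
Let $s=2\sin(\pi/8)\in(0,1)$. For large $\ell$ define $\ell'$ by
\begin{equation}\label{balance}
\Psi(\ell')=s\Psi(\ell),\qquad\text{so that}\quad\ell'=\ell+\log(1/s)+o(1).
\end{equation}
Given a large integer $m$, put $n=\lceil sm\rceil+1$. Since $1\le n-sm<2$, the intermediate value theorem provides $\ell=\ell(m)$ such that
\begin{equation}\label{closing}
n\ell=sm\ell',\qquad cm\le\ell\le Cm .
\end{equation}
Here and below $c,C$ are positive constants independent of $m$. We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le C\ell^CY$.

Let $\omega_k$, $k\in\mathbb Z/8\mathbb Z$, be the unit vector of the $(x_1,x_2)$-plane with polar angle $k\pi/4$. Note that $|\omega_{k+1}-\omega_k|=s$. Fix an integer $\Lambda\ge3\sqrt{\lambda_d/\lambda_1}$ and put $\nu_i=(2\Lambda^i-1)n$. For $i\le d-1$, the $i$-th \emph{wheel} consists of the following segments, each divided into equal \emph{bonds}:
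\begin{itemize}
\item the sides of the inner octagon, with vertices $(\nu_i\ell/s)\,\omega_k$, each made of $\nu_i$ bonds of length $\ell$;
\item the sides of the outer octagon, with vertices $((\nu_i+n)\ell/s)\,\omega_k$, each made of $\nu_i+n$ bonds of length $\ell$;
\item the eight spokes joining corresponding vertices, each made of $m$ bonds, which have length $\ell'$ by \eqref{closing}.
\end{itemize}
The endpoints of the bonds are the \emph{nodes} $q_\alpha$. They are indexed by a set $\mathcal W$, the disjoint union over all wheels, which has at most $C\ell$ elements. We write $i(\alpha)$ for the number of the wheel, and $\beta\sim\alpha$ if $\alpha$ and $\beta$ are joined by a bond.

Give the sign $\sigma_\alpha=+1$ to the nodes of the inner octagon and of the spokes, and alternate the signs along the outer sides. This is consistent because $\nu_i+n$ is even. The signed configuration is invariant under the group $\Gamma\subset O(N)$ generated by the symmetries of the octagon and, if $N=3$, by $x_3\mapsto-x_3$.

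Two segments of a wheel either meet at an angle of at least $3\pi/8$, or are at distance at least $c\ell^2$. Since $2\sin(3\pi/16)>1.1$,
\begin{equation}\label{far}
|q_\alpha-q_\beta|\ge1.1\,\ell\qquad\text{if } i(\alpha)=i(\beta),\ \alpha\neq\beta,\ \alpha\not\sim\beta .
\end{equation}

Let $\mathcal H$ be the space of displacements $h=(h_\alpha)_{\alpha\in\mathcal W}$, with $h_\alpha\in\R^N$ and $h_{\gamma\alpha}=\gamma h_\alpha$ for all $\gamma\in\Gamma$. Its norm is $|h|=\max|h_\alpha|$. For $|h|\le1$ define the force $F(h)\in\mathcal H$ by
\[
F_\alpha(h)=\sum_{\beta\sim\alpha}\sigma_\alpha\sigma_\beta\,\Psi(|\xi_{\alpha\beta}|)\frac{\xi_{\alpha\beta}}{|\xi_{\alpha\beta}|},\qquad
\xi_{\alpha\beta}=q_\beta+h_\beta-q_\alpha-h_\alpha .
\]
The second lemma says that the wheels are in equilibrium and are rigid.

\begin{lemma}\label{Lwheel}
For large $m$ we have $F(0)=0$ and
\[
|F(h)-F'(0)h|\le C\Psi(\ell)|h|^2\quad(|h|\le1),\qquad \Psi(\ell)|h|\lesssim|F'(0)h|\quad(h\in\mathcal H).
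\]
\end{lemma}

\begin{proof}
The product $\sigma_\alpha\sigma_\beta$ equals $-1$ on all bonds of the outer octagon and $+1$ on the other bonds. Hence $F_\alpha(0)=0$ at the interior nodes of each segment. At a vertex in the direction $\omega_k$, the unit vectors $\tau_\pm=(\omega_{k\pm1}-\omega_k)/s$ along the two sides satisfy $\tau_++\tau_-=-s\omega_k$. The force there is $\pm(\Psi(\ell')-s\Psi(\ell))\omega_k=0$. The first inequality now follows from \eqref{Psi}.

For the second one, consider a single wheel and put $\nu=\nu_i$. Write $X\approx Y$ if $X-Y=O^*(|F'(0)h|/\Psi(\ell))$. For a bond of length $L\in\{\ell,\ell'\}$ and direction $\tau$, the derivative of $\xi\mapsto\Psi(|\xi|)\xi/|\xi|$ is
\[
M=\Psi'(L)\,\tau\otimes\tau+\frac{\Psi(L)}L(\mathrm{Id}-\tau\otimes\tau).
\]
It satisfies $|M|\le C\Psi(\ell)$ and $|M^{-1}|\le C\ell/\Psi(\ell)$. At an interior node of a segment, $F'(0)h$ is $\pm M$ times the second difference of $h$. So all second differences are $\approx0$. Since a segment has at most $C\ell$ bonds, along it $h$ is $\approx$ the affine interpolation of its values at the two ends.

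By symmetry, $h$ equals $\rho_1\omega_k$ at the inner vertices and $\rho_2\omega_k$ at the outer ones, for some $\rho_1,\rho_2\in\R$. Thus the increments of $h$ along the inner sides, the outer sides and the spokes are $\approx y_1\tau$, $y_2\tau$, $y_3\tau$ respectively, where
\[
y_1=\frac{s\rho_1}\nu,\qquad y_2=\frac{s\rho_2}{\nu+n},\qquad y_3=\frac{\rho_2-\rho_1}m .
\]
Evaluating $F'(0)h$ at the inner and at the outer vertices, we find
\[
y_3\approx\varrho\,y_1,\qquad y_3\approx\varrho\,y_2,\qquad\text{where}\quad
\varrho=\frac{s\Psi'(\ell)}{\Psi'(\ell')}=\frac{(\Psi'/\Psi)(\ell)}{(\Psi'/\Psi)(\ell')}=1+O(\ell^{-2}).
\]
In particular $y_1\approx y_2$. On the other hand, $sm\,y_3=(\nu+n)y_2-\nu y_1\approx ny_1$, which by \eqref{closing} means $y_3\approx(\ell'/\ell)y_1$. By \eqref{balance}, $\ell'/\ell-\varrho\ge c/\ell$. Hence $y_1\approx0$ and $y_2\approx0$. It follows that $\rho_1\approx0$, $\rho_2\approx0$, and $h_\alpha\approx0$ for all $\alpha$.
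\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgen}]
The argument has five steps. Throughout, $m$ is large.

\medbreak
\noindent\emph{Step 1. Approximate solutions.} With $k_0$ as in Lemma \ref{Lbump}, set
\[
\theta=\frac1{10k_0},\qquad\eta=\frac\theta4,\qquad\delta=e^{-\theta\ell},\qquad\eps=e^{-(1-\eta)\ell}.
\]
Then
\begin{equation}\label{scales}
\eps^{1/2}\le\delta,\qquad e^{-1.1\ell}\le\delta\eps,\qquad\delta\eps\lesssim\delta^{3/4}\Psi(\ell),\qquad\delta^{k_0}=e^{-\ell/10}.
\end{equation}
Add to $\mathcal W$ an index $0$, fixed by $\Gamma$, with $i(0)=d$ and $\sigma_0=1$. Let $\mathcal Z$ be the space of families $z=(z_\alpha)_{\alpha\in\mathcal W\cup\{0\}}$ with $z_\alpha\in K_{i(\alpha)}$ and $z_{\gamma\alpha}=\gamma z_\alpha$, normed by $|z|=\max|z_\alpha|_2$. (If there is no resonance, $\mathcal Z=\{0\}$.) All estimates below are uniform on
\[
D=\{(h,z)\in\mathcal H\times\mathcal Z:\ |h|\le\delta^{1/2},\ |z|\le\delta\}.
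\]
Put $p_0=0$ and $p_\alpha=(q_\alpha+h_\alpha)/\kappa_{i(\alpha)}$ for $\alpha\in\mathcal W$. By the choice of $\Lambda$,
\begin{equation}\label{apart}
|p_\alpha-p_\beta|\ge c\ell^2\qquad\text{if }i(\alpha)\neq i(\beta).
\end{equation}
For $\alpha\in\mathcal W\cup\{0\}$ and $i=i(\alpha)$, define
\[
W_\alpha=\sigma_\alpha\wb_i(\cdot-p_\alpha),\qquad U_\alpha=\sigma_\alpha U_i(z_\alpha)(\cdot-p_\alpha),\qquad\Theta_\alpha=e^{-(1-\eta)\kappa_i|\cdot-p_\alpha|},
\]
and let $E_\alpha=\ker S'(W_\alpha)$ be the translate of $E_i$ to $p_\alpha$. The sums $W=\sum W_\alpha$ and $U=\sum U_\alpha$ are $\Gamma$-invariant and uniformly bounded. By \eqref{kerdecay} and Lemma \ref{Lbump}(iii), we have pointwise
\[
|W_\alpha|+|U_\alpha|\le C\Theta_\alpha,\qquad|U_\alpha-W_\alpha|\le C\delta\Theta_\alpha,\qquad|\zeta|\le C|\zeta|_2\Theta_\alpha\quad(\zeta\in E_\alpha).
\]
The triangle inequality gives
\begin{equation}\label{pairs}
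\Theta_\alpha\Theta_\beta\le C\eps,\qquad\text{and hence}\quad\int\Theta_\alpha\Theta_\beta\le C\eps^{1/2}\qquad(\alpha\neq\beta).
\end{equation}
In particular, $|\Theta_{\beta_1}\Theta_{\beta_2}\Theta_{\beta_3}|_2\le C\eps$ unless $\beta_1=\beta_2=\beta_3$. Set
\[
R=P(U)-\sum_\alpha P(U_\alpha),\qquad R_0=P(W)-\sum_\alpha P(W_\alpha),\qquad L=S'(W).
\]
For $\zeta\in E_\alpha$ we have $L\zeta=(P'(W_\alpha)-P'(W))\zeta$. Expanding the cubic polynomial $P$, we obtain
\begin{equation}\label{errors}
|R|_2+|R_0|_2\lesssim\eps,\qquad|R-R_0|_2\lesssim\delta\eps,\qquad|L\zeta|_2\lesssim\eps|\zeta|_2\quad(\zeta\in E_\alpha).
\end{equation}

Let $\Pi_\alpha$ and $\Pi$ be the orthogonal projections of $L^2$ onto $E_\alpha$ and onto $E=\sum E_\alpha$. By \eqref{pairs}, a union of orthonormal bases of the $E_\alpha$ has Gram matrix $\mathrm{Id}+O^*(\eps^{1/2})$. So the sum is direct and, for $f\in L^2$,
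\begin{equation}\label{gram}
\text{the $E_\alpha$-component of $\Pi f$ equals }\Pi_\alpha f+O^*(\eps^{1/2}|f|_2).
\end{equation}
Since $L$ is symmetric, \eqref{errors} also gives
\begin{equation}\label{PiL}
|\Pi L\phi|_2\lesssim\eps|\phi|_2,\qquad\phi\in H^2.
\end{equation}

\medbreak
\noindent\emph{Step 2. The operator $(1-\Pi)L:H^2\cap E^\perp\to E^\perp$ has a uniformly bounded inverse.} Choose disjoint balls $B_\alpha$ with centers $p_\alpha$ and radius $c\ell$. Choose cut-off functions $\chi_\alpha$ supported in $B_\alpha$, equal to $1$ on the concentric ball of half the radius, and with first and second derivatives $O(1/\ell)$. Put $\chi_\infty=1-\sum\chi_\alpha$. Then $|W-W_\alpha|\le Ce^{-c\ell}$ on $B_\alpha$, and $|W|\le Ce^{-c\ell}$ on the support of $\chi_\infty$.

Let $\phi\in H^2\cap E^\perp$. Then $|\Pi_\alpha(\chi_\alpha\phi)|_2=|\Pi_\alpha((1-\chi_\alpha)\phi)|_2\le Ce^{-c\ell}|\phi|_2$. Since $S'(W_\alpha)$ is Fredholm with kernel $E_\alpha$,
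\begin{align*}
\|\chi_\alpha\phi\|&\le C|S'(W_\alpha)(\chi_\alpha\phi)|_2+C|\Pi_\alpha(\chi_\alpha\phi)|_2\\
&\le C\|L\phi\|_{L^2(B_\alpha)}+C\ell^{-1}\|\phi\|_{H^1(B_\alpha)}+Ce^{-c\ell}|\phi|_2 .
\end{align*}
In the same way, $\|\chi_\infty\phi\|\le C|A(\chi_\infty\phi)|_2\le C|L\phi|_2+C\ell^{-1}\|\phi\|$. We square and add these inequalities, using that the balls are disjoint, and get $\|\phi\|\le C|L\phi|_2$. By \eqref{PiL}, $\|\phi\|\le C|(1-\Pi)L\phi|_2$.

Therefore $(1-\Pi)L(1-\Pi)+\Pi:H^2\to L^2$ is injective. It is a compact perturbation of the isomorphism $A$, so it is also surjective. The claim follows.

\medbreak
\noindent\emph{Step 3. Reduction to finite dimensions.} We have
\begin{equation}\label{expand}
S(U+\phi)=\sum_\alpha S(U_\alpha)-R+L\phi-Q(\phi),
\end{equation}
where $Q(\phi)=P(U+\phi)-P(U)-P'(W)\phi$ and $S(U_\alpha)\in E_\alpha$. On the ball $\|\phi\|\le\delta$, the map $Q:H^2\to L^2$ has Lipschitz constant $O^*(\delta)$, and $Q(0)=0$. By Step 2, \eqref{errors} and the contraction principle, there is a unique $\phi=\phi(h,z)\in H^2\cap E^\perp$ in this ball such that $S(U+\phi)\in E$. It satisfies
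\[
\|\phi\|\lesssim\eps,\qquad|Q(\phi)|_2\lesssim\delta\eps.
\]
It depends continuously on $(h,z)\in D$ and, by uniqueness, it is $\Gamma$-invariant.

Write
\[
S(U+\phi)=\sum_\alpha\sigma_\alpha\zeta_\alpha(\cdot-p_\alpha),\qquad\zeta_\alpha\in E_{i(\alpha)}.
\]
For $i=i(\alpha)$, let $X_\alpha=(\langle\zeta_\alpha,\partial_k\wb_i\rangle)_{k\le N}\in\R^N$, and let $Y_\alpha$ be the $K_i$-component of $\zeta_\alpha$. These families are $\Gamma$-equivariant. Since $\Gamma$ fixes no nonzero vector, $X_0=0$. We have thus defined a continuous map
\[
(X,Y):D\to\mathcal H\times\mathcal Z,
\]
and $U+\phi$ solves \eqref{sys} at each of its zeros.

\medbreak
\noindent\emph{Step 4. Expansion of the reduced map.} We claim that there are constants $c_i>0$ such that, with $i=i(\alpha)$,
\begin{align}
|Y_\alpha-g_i(z_\alpha)|_2&\lesssim\eps &&(\alpha\in\mathcal W\cup\{0\}),\label{redY}\\
|X_\alpha-c_iF_\alpha(h)|&\lesssim\delta\eps+\delta|g_i(z_\alpha)|_2 &&(\alpha\in\mathcal W).\label{redX}
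\end{align}
Apply $\Pi$ to \eqref{expand} and use \eqref{scales} and \eqref{errors}--\eqref{PiL}. This gives
\[
\zeta_\alpha=g_i(z_\alpha)+\tilde g_i(z_\alpha)-\sigma_\alpha(\Pi_\alpha R_0)(\cdot+p_\alpha)+O^*(\delta\eps),
\]
and \eqref{redY} follows. In view of Lemma \ref{Lbump}(i), estimate \eqref{redX} reduces to
\begin{equation}\label{force}
\big(\langle R_0,\partial_kW_\alpha\rangle\big)_{k\le N}=-c_iF_\alpha(h)+O^*(\delta\eps).
\end{equation}

The left-hand side is a sum over the triples $(\beta_1,\beta_2,\beta_3)$ whose entries are not all equal. Each term is bounded by $C\int\Theta_\alpha\Theta_{\beta_1}\Theta_{\beta_2}\Theta_{\beta_3}$. If no index occurs three times among $\alpha,\beta_1,\beta_2,\beta_3$, these can be grouped into two pairs of distinct indices, and the term is $O(\eps^{3/2})$ by \eqref{pairs}. Otherwise the triple is a permutation of $(\alpha,\alpha,\beta)$ with $\beta\neq\alpha$. Such terms are $O(e^{-c\ell^2})$ if $i(\beta)\neq i$, by \eqref{apart}. If $i(\beta)=i$, the three permutations contribute
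\[
3\mu_i\sigma_\alpha\sigma_\beta\int(w_i^2\nabla w_i)(x-p_\alpha)\,w_i(x-p_\beta)\,dx
=c_i'\,\sigma_\alpha\sigma_\beta\,\nabla(w^3*w)(\xi_{\alpha\beta}),
\]
where $c_i'>0$ comes from scaling. By Lemma \ref{Lint}, this equals
\[
-c_i\,\sigma_\alpha\sigma_\beta\Psi(|\xi_{\alpha\beta}|)\frac{\xi_{\alpha\beta}}{|\xi_{\alpha\beta}|}+O(e^{-2\ell}),\qquad c_i=c_0c_i'.
\]
The terms with $\beta\not\sim\alpha$ are $O(e^{-1.1\ell})$ by \eqref{far}. Together with \eqref{scales}, this proves \eqref{force}.

\medbreak
\noindent\emph{Step 5. A degree argument.} Define $H_0:D\to\mathcal H\times\mathcal Z$ by
\[
H_0(h,z)=\Big(\big(c_{i(\alpha)}(F'(0)h)_\alpha\big)_\alpha,\ \big(g_{i(\alpha)}(z_\alpha)\big)_\alpha\Big),
\]
and let $H_t=(1-t)H_0+t(X,Y)$. Suppose that $H_t(h,z)=0$ for some $t\in[0,1]$ and $(h,z)\in D$.

By \eqref{redY} and Lemma \ref{Lbump}(ii),
\[
|z_\alpha|_2^{k_0}\le|g_{i(\alpha)}(z_\alpha)|_2\lesssim\eps\qquad\text{for all }\alpha.
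\]
Since $\delta^{k_0}=e^{-\ell/10}$, we get $|z|<\delta$. Next, \eqref{redX}, Lemma \ref{Lwheel} and \eqref{scales} give
\[
\Psi(\ell)|h|\lesssim|F'(0)h|\lesssim\delta\eps+\Psi(\ell)|h|^2\lesssim\delta^{3/4}\Psi(\ell),
\]
so that $|h|<\delta^{1/2}$. Hence no $H_t$ vanishes on $\partial D$.

The map $H_0$ is odd, and $D$ is a bounded symmetric neighborhood of the origin. By Borsuk's theorem \cite[Theorem 4.1]{Deimling}, the Brouwer degree of $H_0$ in $D$ is odd. Therefore $H_1=(X,Y)$ has a zero in $D$.

The corresponding solution $\ub^m=U+\phi$ satisfies $\|\ub^m-W\|\lesssim\delta$, so $\|\ub^m-W\|\to0$. The last component of $W$ is $w_d$. For $i\le d-1$, its $i$-th component is a sum of at least $m$ copies of $\pm w_i$, of both signs, at mutual distances at least $c\ell$. The theorem follows.
\end{proof}

\section{Existence of complex fully nontrivial bound states}\label{sec:complex}

The notation of this section is independent of the previous one, except for $P$ and $\eb_i$.

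\begin{proof}[Proof of Theorem \ref{T3}]
We use four steps.

\medbreak
\noindent\emph{Step 1. A problem in a half-space.} Let $y=r$ if $N=2$ and $y=(r,x_3)$ if $N=3$, and let $\Omega=\{y\in\R^{N-1}:r>0\}$. Given positive integers $a_i$, set
\[
\eps=\frac1m,\qquad V_i(\rho)=\lambda_i+\frac{a_i^2}{\rho^2},\qquad u_i=(\eps r)^{-1/2}g_i(y)\,e^{\mathrm ima_i\vartheta},
\]
with $g_i$ real. For $r>0$, system \eqref{sys} becomes
\begin{equation}\label{half}
-\Delta_yg_i+\Big(V_i(\eps r)-\frac1{4r^2}\Big)g_i=\frac1{\eps r}P_i(g)\qquad\text{in }\Omega.
\end{equation}
Let $\mathcal X$ be the space of functions $g\in H^1_0(\Omega;\R^d)$ which are even in $x_3$ if $N=3$, with the norm
\[
\|g\|_\eps^2=\sum_i\int_\Omega|\nabla g_i|^2+\Big(V_i(\eps r)-\frac1{4r^2}\Big)g_i^2 .
\]
By Hardy's inequality this is a Hilbert space. Uniformly in $\eps\le1$, its norm controls $\|g\|_{H^1}$ and $|g/(\eps r)|_2$. Since $H^1(\R^{N-1})\subset L^6$ and
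\[
\int_\Omega\frac{|f_1f_2f_3f_4|}{\eps r}\le\Big|\frac{f_1}{\eps r}\Big|_2|f_2|_6|f_3|_6|f_4|_6,
\]
the functional
\[
J(g)=\frac12\|g\|_\eps^2-\frac14\int_\Omega\frac{P(g)\cdot g}{\eps r}
\]
is smooth, and its derivatives are bounded on bounded sets, uniformly in $\eps$. We regard $J'(g)$ as an element of $\mathcal X$ and $J''(g)$ as an operator on $\mathcal X$.

A critical point of $J$ solves \eqref{half}. By density of $C_c^\infty(\Omega)$, the associated $\ub$ belongs to $H^1(\R^N;\mathbb C^d)$, with
\begin{equation}\label{norms}
\sum_i\big(|\nabla u_i|_2^2+\lambda_i|u_i|_2^2\big)=\frac{2\pi}\eps\|g\|_\eps^2,\qquad|u_i|_2^2=\frac{2\pi}\eps\int_\Omega g_i^2.
\end{equation}
The set $\{r=0\}$ has codimension two, hence zero $H^1$-capacity. So $\ub$ solves \eqref{sys} in all of $\R^N$.

\medbreak
\noindent\emph{Step 2. Choice of the winding numbers.} Let $v$ be the positive radial $H^1$ solution of $-\Delta v+v=v^3$ in $\R^{N-1}$. The kernel of $-\Delta+1-3v^2$ is again spanned by the partial derivatives of $v$. For $\rho>0$ put
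\[
v_{i,\rho}(y)=\sqrt{\rho V_i(\rho)/\mu_i}\;v\big(\sqrt{V_i(\rho)}\,y\big).
\]
By scaling and by Pohozaev's identity,
\begin{equation}\label{profile}
-\Delta v_{i,\rho}+V_i(\rho)v_{i,\rho}=\frac{\mu_i}\rho v_{i,\rho}^3,\qquad
V_i(\rho)\int v_{i,\rho}^2=\frac{5-N}4\,\frac{\mu_i}\rho\int v_{i,\rho}^4.
\end{equation}
Take $a_i=K^i$ for an integer $K\ge2$, and define
\[
\rho_i^*=a_i\sqrt{\frac{4-N}{\lambda_i}},\qquad M_{ij}(\rho)=-\Delta+V_j(\rho)-\frac{b_{ij}}\rho v_{i,\rho}^2\quad(j\neq i).
\]
Then
\[
V_j(\rho_i^*)=\lambda_j+\frac{\lambda_i}{4-N}K^{2(j-i)}.
\]
In particular, $V_i(\rho_i^*)$ does not depend on $K$. Neither, therefore, does the operator $-\Delta-b_{ij}\rho^{-1}v_{i,\rho}^2$ at $\rho=\rho_i^*$. Its spectrum below $-\lambda_j$ is finite, because its essential spectrum is $[0,\infty)$. For $j\ne i$, the number $V_j(\rho_i^*)$ exceeds $\lambda_j$ and is strictly monotone in $K$. So $M_{ij}(\rho_i^*)$ is invertible for all but finitely many $K$.

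We fix $K$ so large that all these operators are invertible and the $\rho_i^*$ are distinct. By continuity there are disjoint compact intervals $\mathcal I_i\subset(0,\infty)$, with $\rho_i^*$ in the interior of $\mathcal I_i$, such that
\begin{equation}\label{nores}
M_{ij}(\rho)\text{ is invertible for all }\rho\in\mathcal I_i\text{ and }j\neq i.
\end{equation}

\medbreak
\noindent\emph{Step 3. Approximate solutions and linear theory.} Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ on $[\frac12\min\bigcup_i\mathcal I_i,\infty)$. For $\boldsymbol\rho=(\rho_i)\in\prod\mathcal I_i$, let $y_i\in\Omega$ be the point with $r=\rho_i/\eps$ (and $x_3=0$ if $N=3$). Put
\[
Z_i(y)=\chi(\eps r)\,v_{i,\rho_i}(y-y_i),\qquad Z=\sum_iZ_i\eb_i,\qquad Y_i=(\partial_rZ_i)\eb_i .
\]
The $Y_i$ are mutually orthogonal, and their norms are bounded above and away from zero.

The function $Z_i$ and its derivatives decay exponentially away from $y_i$, and $|y_i-y_j|\ge c/\eps$ for $j\ne i$. On the support of $Z$ we have $r^{-2}\le C\eps^2$ and
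\[
|V_i(\eps r)-V_i(\rho_i)|+|(\eps r)^{-1}-\rho_i^{-1}|\le C\eps|y-y_i|.
\]
Hence the equation in \eqref{profile} and its $r$-derivative give, uniformly in $\boldsymbol\rho$,
\begin{equation}\label{small}
\|J'(Z)\|_\eps+\|J''(Z)Y_i\|_\eps\le C\eps .
\end{equation}

Let $\Pi^\perp$ be the orthogonal projection onto $\mathcal X^\perp=\{Y_1,\dots,Y_d\}^\perp$. We claim that, for small $\eps$,
\begin{equation}\label{inv}
\|\Pi^\perp J''(Z)\phi\|_\eps\ge c\|\phi\|_\eps,\qquad\phi\in\mathcal X^\perp .
\end{equation}
Otherwise there is a sequence along which $\eps\to0$, $\boldsymbol\rho\to\bar{\boldsymbol\rho}$, $\phi\in\mathcal X^\perp$, $\|\phi\|_\eps=1$ and $\Pi^\perp J''(Z)\phi\to0$. By \eqref{small} and the symmetry of $J''(Z)$, also $J''(Z)\phi\to0$.

Extend $\phi$ by zero outside $\Omega$. Along a subsequence, $\phi(\cdot+y_i)$ converges to some $\phi^i$, weakly in $H^1(\R^{N-1};\R^d)$ and strongly in $L^2_{loc}$. Testing with translates of compactly supported functions, we find
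\[
M_{ij}(\bar\rho_i)\phi^i_j=0\quad(j\neq i),\qquad
\Big(-\Delta+V_i(\bar\rho_i)-\frac{3\mu_i}{\bar\rho_i}v_{i,\bar\rho_i}^2\Big)\phi_i^i=0 .
\]
By \eqref{nores}, $\phi^i_j=0$ for $j\neq i$. By the nondegeneracy of $v$ and evenness in $x_3$, $\phi_i^i$ is a multiple of $\partial_rv_{i,\bar\rho_i}$. Passing to the limit in $\phi\perp Y_i$ shows that this multiple is zero. Consequently
\[
1=(J''(Z)\phi,\phi)_\eps+\int_\Omega\frac{P'(Z)\phi\cdot\phi}{\eps r}\le o(1)+C\sum_i\int_\Omega Z_i^2|\phi|^2\to0 ,
\]
a contradiction. This proves \eqref{inv}. Since $J''(Z)$ is a compact perturbation of the identity, $\Pi^\perp J''(Z)$ is an isomorphism of $\mathcal X^\perp$ with uniformly bounded inverse.

\medbreak
\noindent\emph{Step 4. Choice of the radii.} By \eqref{small}, \eqref{inv} and the contraction principle, there is $\phi=\phi(\boldsymbol\rho)\in\mathcal X^\perp$, continuous in $\boldsymbol\rho$, such that
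\[
\Pi^\perp J'(Z+\phi)=0,\qquad\|\phi\|_\eps\le C\eps.
\]
By \eqref{small} again, $(J'(Z+\phi),Y_i)_\eps=(J'(Z),Y_i)_\eps+O(\eps^2)$. We use the equation in \eqref{profile}, expand the coefficients at $\eps r=\rho_i$, and integrate by parts:
\begin{align*}
(J'(Z),Y_i)_\eps
&=\int_\Omega\Big[\big(V_i(\eps r)-V_i(\rho_i)\big)Z_i-\mu_i\Big(\frac1{\eps r}-\frac1{\rho_i}\Big)Z_i^3\Big]\partial_rZ_i+O(\eps^2)\\
&=-\eps\Big[\frac{V_i'(\rho_i)}2\int v_{i,\rho_i}^2+\frac{\mu_i}{4\rho_i^2}\int v_{i,\rho_i}^4\Big]+O(\eps^2)\\
&=-\frac{\eps}{(5-N)\rho_i}\Big(\lambda_i-\frac{(4-N)a_i^2}{\rho_i^2}\Big)\int v_{i,\rho_i}^2+O(\eps^2).
\end{align*}
The last line uses the integral identity in \eqref{profile}.

The leading term changes sign exactly at $\rho_i=\rho_i^*$. So, for small $\eps$, the function $(J'(Z+\phi),Y_i)_\eps$ has opposite signs on the two faces of $\prod_j\mathcal I_j$ where $\rho_i\in\partial\mathcal I_i$. By the Poincar\'e--Miranda theorem, these $d$ continuous functions have a common zero. There, $g=Z+\phi$ is a critical point of $J$. Since $\int_\Omega g_i^2\ge c$ for every $i$, \eqref{norms} gives $|u_i|_2^2\ge cm$.
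\end{proof}

\section{Open Problems}\label{sec:open}

We expect that real fully nontrivial solutions exist for all parameters when $d\ge3$ and $N=2,3$. The cases left are those in which (a) or (b) of Theorem \ref{Tgen} fails, and all of them are resonant. If (a) fails, there are solutions with at least two nonzero components near some $\wb_i$. This was enough for $d=2$, but we do not know how to add further components to such a degenerate family.

\medbreak

For $N=1$ the counterexample of \cite{Mandel} is competitive. It remains to decide whether every cooperative system on the line has a fully nontrivial solution. Neither of our constructions has a one-dimensional analogue.

\medbreak

Finally, the solutions of Theorems \ref{T1} and \ref{T3} are nonradial and have large action. It would be interesting to know whether radial fully nontrivial solutions always exist, and whether the infimum of the action over all fully nontrivial solutions is attained, for instance in the range \eqref{gap}.

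\appendix
\section{Appendix}

The leading term of the interaction between two copies of $w$ is classical; see for instance \cite{AMPW,MPW}. We need a remainder which is exponentially smaller than this term, so we include a proof.

\begin{lemma}\label{Lint}
There is $c_0>0$ such that, as $|\xi|\to\infty$,
\[
\nabla(w^3*w)(\xi)=-c_0\Psi(|\xi|)\frac\xi{|\xi|}+O(e^{-2|\xi|}).
\]
\end{lemma}

\begin{proof}
Regard $\Phi$ as a function on $\R^N$. Since $w=\Phi*w^3$, we have $\nabla(w^3*w)=\nabla\Phi*f$, where $f=w^3*w^3$ is radial and $0<f(y)\le Ce^{-5|y|/2}$. As $\nabla\Phi\in L^1$, the region $|y|\ge|\xi|$ contributes $O(e^{-5|\xi|/2})$ to $\int\nabla\Phi(\xi-y)f(y)\,dy$.

In the ball $|y|<|\xi|$, the function $y\mapsto\nabla\Phi(\xi-y)$ solves $\Delta u=u$. Its mean over the sphere $|y|=\rho$ is therefore $j(\rho)\nabla\Phi(\xi)$, where $j$ is the regular radial solution of $\Delta j=j$ with $j(0)=1$. Since $j(\rho)$ is also the mean of $e^{y_1}$ over that sphere, $0<j(\rho)\le e^\rho$. Thus the ball contributes
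\[
\nabla\Phi(\xi)\int_{|y|<|\xi|}j(|y|)f(y)\,dy=\big(c_0+O(e^{-|\xi|})\big)\nabla\Phi(\xi),
\]
with $c_0=\int_{\R^N}j(|y|)f(y)\,dy>0$. It remains to note that $\nabla\Phi(\xi)=-\Psi(|\xi|)\xi/|\xi|=O(e^{-|\xi|})$.
\end{proof}

\end{document}
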